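\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{A direct computation of the capped vertex for cyclic quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\qv}{\mathcal{M}}
\newcommand{\tb}{\mathcal{V}}
\newcommand{\parts}{\mathcal{P}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cver}{\hat{V}^{(\tau_0)}}
\newcommand{\ver}{V^{(\tau_0)}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\pneg}{\mathsf{neg}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\cx}{\mathsf{x}}
\newcommand{\cy}{\mathsf{y}}
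\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\begin{document}
\maketitle

\begin{abstract}
Ayers and Dinkins expressed the capped vertex function of $\Hilb^n([\C^2/\Z_l])$, with the exterior powers of the $0$th tautological bundle as descendants, in terms of wreath Macdonald polynomials. Their argument passes through quantum toroidal algebras and assumes a conjecture on the normalization of a Fock space isomorphism. We give a short unconditional proof for every $l\geq 1$. One limit of equivariant parameters turns the capped vertex into a sum over chains of partitions. A second limit proves a Pieri rule that evaluates this sum. No quantum groups, stable envelopes or varieties of larger framing are needed.
\end{abstract}

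{\small\tableofcontents\par}

\section{Introduction}

\subsection{Quasimap counts and symmetric functions}

Okounkov's theory of $K$-theoretic quasimap counts \cite{Ok} attaches two generating series to a Nakajima quiver variety and a descendant. The bare vertex is a sum over torus fixed quasimaps, with poles in the parameter $q$ that rotates the source curve. The capped vertex has coefficients that are Laurent polynomials in $q$, but it is much harder to compute. The two series are related by the capping operator.

Building on \cite{Sm}, Ayers and Smirnov \cite{AS} found a closed formula for the capped vertex of $\Hilb^n(\C^2)$ with exterior power descendants. Ayers and Dinkins \cite{AD} extended it to cyclic quivers, where the answer involves Haiman's wreath Macdonald polynomials \cite{Hai}. Both proofs pass to a quiver variety with two-dimensional framing and control its capping operator through the fusion operator of a quantum toroidal algebra. In the cyclic case one must also match two realizations of the Fock representation exactly, and \cite[Section 6.1]{AD} assumes a conjecture for this purpose.

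Here we prove the formula of Ayers and Dinkins directly from the localization formula for the bare vertex, with no such assumption.

\subsection{The capped descendant vertex}

Fix $l\geq 1$. Let $\qv(n)=\Hilb^n([\C^2/\Z_l])$ be the cyclic quiver variety with dimension vector $(n,\ldots,n)$ and framing $(1,0,\ldots,0)$. The torus $\bT$ with coordinates $t_1,t_2$ acts on it, and we put $\hbar=t_1t_2$. The fixed points are the partitions $\lambda$ of $nl$ with empty $l$-core. Let $\cver_\lambda$ be the restriction to $\lambda$ of the capped vertex with descendant
\[
\tau_0=\sum_{j=0}^n u^j\,\ext^j\tb_0 .
\]
It is a power series in the K\"ahler parameters $z_0,\ldots,z_{l-1}$. Let $H_\lambda$ be the wreath Macdonald polynomial, written in the colored power sums $p^{(i)}_k$. Our conventions are those of \cite{AD} and are recalled in the main text.

\begin{thm}[{\cite[Theorem 1.1]{AD}}]\label{mainthm}
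Put
\begin{gather*}
N_\lambda=\prod_{\substack{\square\in\lambda\\ l\,\mid\, h(\square)}}\bigl(1-t_1^{\leg(\square)+1}t_2^{-\arm(\square)}\bigr)\bigl(1-t_1^{-\leg(\square)}t_2^{\arm(\square)+1}\bigr),\\
C^{(i)}_k=\sum_{\substack{0\leq j,s<l\\ s-j\equiv i \bmod l}}t_1^{kj}t_2^{ks}.
\end{gather*}
Then
\begin{multline*}
\sum_{\core_l(\lambda)=\emptyset}N_\lambda^{-1}H_\lambda\,\cver_\lambda=\\
\exp\left(\sum_{i=0}^{l-1}\sum_{k\geq1}\frac{C^{(i)}_kp^{(i)}_k}{k(1-t_1^{kl})(1-t_2^{kl})}\left(1-\frac{(-\hbar^{1/2}u)^k-(\hbar uz_0\cdots z_{l-1})^k}{(\hbar^{1/2})^k-(-z_0\cdots z_{l-1})^k}\right)\right).
\end{multline*}
\end{thm}

\subsection{Ingredients in the proof}

We use the same principle twice: a Laurent polynomial that is finite at $0$ and at $\infty$ is constant.

The first use is in the variable $q$. A rank count shows that the bare vertex is finite at $q=0$ and $q=\infty$. The capped vertex is then the limit of the bare vertex as $q\to\infty$. This limit is a sum over chains of partitions with empty core, in which a step $\mu\subset\lambda$ is weighted by an explicit product (Proposition \ref{chains}). The products $c_{\lambda\mu}$ that occur are defined in \eqref{defc}.

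The second use is in the variable $t_1$, with $\hbar$ held fixed. Write $H_\lambda[Y]$ for the evaluation of $H_\lambda$ at an alphabet $Y$ placed in color $0$. As $t_1\to0$, each of the following identities degenerates to an identity for Schur functions, and we show that no information is lost in this limit.

\begin{thm}\label{pieri}
Let $\lambda$ have empty $l$-core, and let $v$ and $x$ be single variables. Then
\begin{align}
H_\lambda[1-v]&=\prod_{\substack{(a,b)\in\lambda\\ a\equiv b\bmod l}}(1-v\,t_1^{b-1}t_2^{a-1}),\label{evalformula}\\
H_\lambda[Y+x(1-\hbar)]&=\sum_{\substack{\mu\subset\lambda\\ \core_l(\mu)=\emptyset}}x^{|\lambda/\mu|/l}\,c_{\lambda\mu}\,H_\mu[Y].\label{pieriformula}
\end{align}
\end{thm}

Iterating \eqref{pieriformula} sums the series over chains, and the Cauchy identity then gives Theorem \ref{mainthm}.

Apart from textbook facts, we quote only the foundations of the two objects in Theorem \ref{mainthm}. For wreath Macdonald polynomials these are their construction by Bezrukavnikov and Finkelberg (Theorem \ref{procesi}) and their symmetry and orthogonality (Proposition \ref{OS}). For quasimaps they are Okounkov's properness and localization results (Theorem \ref{okounkov} and formula \eqref{localization}). The proof in \cite{AD} rests on the same sources. It needs in addition a sharpened large framing vanishing theorem, stable envelopes, the factorization of the capping operator, Zhu's identification of the geometric quantum group, the Khoroshkin--Tolstoy formula, the Fock space isomorphisms, and the evaluation formula of \cite{RW}. None of these is used here.

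\subsection{Related work}

The limit in $q$ is the method of Okounkov's proof of large framing vanishing \cite[Section 7.5]{Ok}, which is also used in \cite[Section 5]{AD}. We apply it with one-dimensional framing, where the limit is not classical but is still computable. The limit in $t_1$ is modeled on the Newton polygon arguments for stable envelopes in \cite[Section 9]{Ok}.

For $l\geq3$, Theorem \ref{pieri} is known through quantum toroidal algebras. Formula \eqref{evalformula} is due to Romero and Wen \cite{RW}, and \eqref{pieriformula} follows from the Ext operator formula of Albion Ferlinc and Wen \cite[Theorem 1.1]{AW} with their parameter $u$ set to $1$. For $l=1$ the two formulas go back to Macdonald \cite{Mac} and to Carlsson, Nekrasov and Okounkov \cite{CNO}. Related correspondences between Hilbert schemes are studied in \cite{SV,KOO,Min}, and exterior powers for $l=2$ are treated geometrically in \cite{Obl}. Our proof of Theorem \ref{pieri} is independent of these works and is uniform in $l$.

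\section{Partitions and symmetric functions}

We first fix the combinatorial notation and recall what we need about wreath Macdonald polynomials.

\subsection{Partitions and characters}

A partition $\lambda$ is identified with its set of boxes $\square=(a,b)$, where $a\geq1$ and $1\leq b\leq\lambda_a$. Its transpose is $\lambda'$. The box $(a,b)$ has \emph{weight} $\chi_\square=t_1^{b-1}t_2^{a-1}$, lies on the \emph{diagonal} $b-a$, and has \emph{color} $a-b \bmod l$. As in \cite{AD}, we set $\arm(\square)=\lambda'_b-a$, $\leg(\square)=\lambda_a-b$ and $h=\arm+\leg+1$.

Let $R=\Z[t_1^{\pm1},t_2^{\pm1}]$. A bar inverts $t_1,t_2,q$ and fixes all other variables. For an integer combination $f=\sum_m f_m m$ of Laurent monomials, put
\[
\rk f=\sum_m f_m,\qquad \det f=\prod_m m^{f_m},\qquad \ext(f)=\prod_m(1-m)^{f_m}.
\]
The last product is defined when the constant term of $f$ is nonnegative. Let $[f]_0$ be the sum of the terms of $f$ in which the exponents of $t_1$ and $t_2$ agree modulo $l$.

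Put $M=(1-t_1)(1-t_2)$, so that $\hbar\ol M=M$. For any partitions $\lambda$ and $\mu$, define
\begin{align*}
B_\lambda&=\sum_{\square\in\lambda}\chi_\square, & E_{\lambda\mu}&=[\hbar B_\lambda+\ol B_\mu-MB_\lambda\ol B_\mu]_0,\\
D_\lambda&=1-MB_\lambda, & G_{\lambda\mu}&=[(B_\lambda-B_\mu)\ol D_\mu]_0 .
\end{align*}
Then
\begin{equation}\label{GE}
\hbar G_{\lambda\mu}=[(B_\lambda-B_\mu)(\hbar-M\ol B_\mu)]_0=E_{\lambda\mu}-E_{\mu\mu}.
\end{equation}
The coefficients in Theorem \ref{pieri} are
\begin{equation}\label{defc}
c_{\lambda\mu}=\ext(\hbar G_{\lambda\mu}).
\end{equation}
Lemma \ref{nested} will show that they are well defined.

\subsection{Cores and quotients}

A partition has empty $l$-core if and only if it has equally many boxes of each color. Let $\parts_n$ be the set of partitions with $n$ boxes of each color. The $l$-quotient $\lambda\mapsto(\lambda^{(0)},\ldots,\lambda^{(l-1)})$ is the bijection from $\parts_n$ to $l$-tuples of partitions of total size $n$ given by
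\[
\{\lambda_a-a+1\}_{a\geq1}=\bigsqcup_{i=0}^{l-1}\{\,l(\lambda^{(i)}_a-a+1)-i\,\}_{a\geq1}.
\]
Sum $t^j$ over the elements $j$ of each side and subtract the same sums for the empty partition. Dividing by $t-1$ gives
\begin{equation}\label{diagonals}
\sum_{(a,b)\in\lambda}t^{b-a}=\frac{1-t^l}{1-t}\sum_{i=0}^{l-1}\sum_{(a,b)\in\lambda^{(i)}}t^{l(b-a)-i}.
\end{equation}
For a partition $\nu$ of $n$, let $\hat\nu\in\parts_n$ be the partition with quotient $(\nu,\emptyset,\ldots,\emptyset)$. For example, $\nu=(n)$ gives $\hat\nu=(nl)$.

\subsection{Wreath Macdonald polynomials}

Let $\Lambda$ be the ring of symmetric functions over $\Q(t_1,t_2)$. The ring $\Lambda^{\otimes l}$ is generated by the power sums $p^{(i)}_k$, with $i$ taken modulo $l$. The functions $\vec s_\lambda=s_{\lambda^{(0)}}\otimes\cdots\otimes s_{\lambda^{(l-1)}}$, $\lambda\in\parts_n$, are an orthonormal basis of its degree $n$ part for the Hall pairing $\langle\,,\rangle$.

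We use plethystic notation. For $f\in\Lambda^{\otimes l}$, the symbol $f[Y]$ denotes the result of setting $p^{(0)}_k=p_k[Y]$ and $p_k^{(i)}=0$ for $i\neq0$. Thus $\vec s_\lambda[Y]=s_\nu[Y]$ if $\lambda=\hat\nu$, and $\vec s_\lambda[Y]=0$ if $\lambda$ is not of this form.

Let $\Gamma_t$ be the algebra automorphism $p^{(i)}_k\mapsto p^{(i)}_k-t^kp^{(i-1)}_k$. For $0\leq i<l$ we have
\begin{equation}\label{gammainv}
\Gamma_t^{-1}p^{(i)}_k=\frac{1}{1-t^{kl}}\sum_{j=0}^{l-1}t^{kj}p^{(i-j)}_k,\qquad (\Gamma_t^{-1}p^{(i)}_k)[Y]=p_k\!\left[\frac{t^iY}{1-t^l}\right].
\end{equation}

\begin{defn}[\cite{Hai}]\label{defH}
For $\lambda\in\parts_n$, the wreath Macdonald polynomial $H_\lambda$ is determined by
\[
\Gamma_{t_1}H_\lambda\in\operatorname{span}\{\vec s_\mu:\mu\unrhd\lambda\},\qquad
\Gamma_{t_2^{-1}}H_\lambda\in\operatorname{span}\{\vec s_\mu:\mu\unlhd\lambda\},\qquad H_\lambda[1]=1,
\]
where $\mu\in\parts_n$ and $\unlhd$ is the dominance order.
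\end{defn}

Let $\swap$ exchange $t_1$ and $t_2$, and let $\pneg$ send $p^{(i)}_k$ to $p^{(-i)}_k$.

\begin{prop}[{\cite[Propositions 3.21 and 3.31, Theorem 3.32]{OS}}]\label{OS}
For $\lambda,\mu\in\parts_n$,
\[
H_\lambda=\swap\,\pneg\,H_{\lambda'},\qquad \langle\Gamma_{t_1}H_\lambda,\Gamma_{t_2}\ol H_\mu\rangle=\delta_{\lambda\mu}N_\lambda .
\]
\end{prop}

\begin{cor}[Cauchy identity]\label{cauchy}
\[
\sum_{\core_l(\lambda)=\emptyset}N_\lambda^{-1}H_\lambda\,\ol H_\lambda[Y]=\exp\left(\sum_{i=0}^{l-1}\sum_{k\geq1}\frac{C^{(i)}_kp^{(i)}_k\,p_k[Y]}{k(1-t_1^{kl})(1-t_2^{kl})}\right).
\]
\end{cor}

\begin{proof}
The bases $\Gamma_{t_1}H_\lambda$ and $N_\lambda^{-1}\Gamma_{t_2}\ol H_\lambda$ are dual for the Hall pairing. Hence
\[
\sum_\lambda N_\lambda^{-1}H_\lambda\otimes\ol H_\lambda=\exp\left(\sum_{s=0}^{l-1}\sum_{k\geq1}\frac1k\,\Gamma_{t_1}^{-1}p^{(s)}_k\otimes\Gamma_{t_2}^{-1}p^{(s)}_k\right).
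\]
Evaluate the second factor at $Y$ and use \eqref{gammainv}.
\end{proof}

\section{Cyclic quiver varieties}

This section describes the non-localized $K$-theory of $\qv(n)$ and shows that the matrix $(c_{\lambda\mu})$ acts on it.

\subsection{Fixed points and the Procesi bundle}

Let $\bT$ act on $\C[\cx,\cy]$ with $\cx$ and $\cy$ of weights $t_1^{-1}$ and $t_2^{-1}$, and let $\Z_l=\{(\zeta,\zeta^{-1}):\zeta^l=1\}\subset\bT$. Then $\qv(n)$ is the component of $\Hilb^{nl}(\C^2)^{\Z_l}$ on which $\C[\cx,\cy]/I$ is a sum of $n$ regular representations. The isotypic parts of this quotient form the tautological bundles $\tb_i$.

The $\bT$-fixed points are the monomial ideals $I_\lambda$, $\lambda\in\parts_n$, and $\tb_0|_\lambda=[\ol B_\lambda]_0$. For an arbitrary partition $\lambda$, the tangent space to $\Hilb^{|\lambda|}(\C^2)^{\Z_l}$ at $I_\lambda$ has the well-known character
\begin{equation}\label{tangent}
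E_{\lambda\lambda}=\sum_{\substack{\square\in\lambda\\ l\,\mid\,h(\square)}}\bigl(t_1^{\leg(\square)+1}t_2^{-\arm(\square)}+t_1^{-\leg(\square)}t_2^{\arm(\square)+1}\bigr).
\end{equation}

\begin{defn}
A function $f\colon\parts_n\to R$ is \emph{integral} if $f(\lambda)=\mathcal F|_\lambda$ for some class $\mathcal F\in K_\bT(\qv(n))$.
\end{defn}

Taking duals shows that $\ol f$ is integral whenever $f$ is. Define functions $K_\rho$ on $\parts_n$ by $H_\lambda=\sum_{\rho\in\parts_n}K_\rho(\lambda)\,\vec s_\rho$.

\begin{thm}[{\cite{BF}; see also \cite[Section 1.2 and Theorem 4.6]{OS}}]\label{procesi}
Each $K_\rho(\lambda)$ lies in $R$ and has nonnegative coefficients. The functions $K_\rho$ form an $R$-basis of the integral functions on $\parts_n$.
\end{thm}

This is the $K$-theoretic form of the McKay equivalence between $\bT$-equivariant sheaves on $\qv(n)$ and on $[\C^{2n}/(\Z_l\wr S_n)]$. Up to duality, $K_\rho$ records the fibers of an isotypic summand of the Procesi bundle. These summands correspond to the sheaves $\rho\otimes\mathcal O_{\C^{2n}}$, which form an $R$-basis on the orbifold side.

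\subsection{Nested ideals}

The bundle and the section in the next proof are Nakajima's \cite[Section 5]{Nak}.

\begin{lem}\label{nested}
\begin{enumerate}
\item[(a)] For all partitions $\lambda,\mu$, every power of $\hbar$ has a nonnegative coefficient in $G_{\lambda\mu}$. In particular $c_{\lambda\mu}$ is defined. It vanishes unless $\mu\subset\lambda$.
\item[(b)] If $f$ is integral on $\parts_m$, then $\lambda\mapsto\sum_{\mu\in\parts_m}c_{\lambda\mu}f(\mu)$ is integral on $\parts_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For ideals $I,J$ of finite colength, put $V=\C[\cx,\cy]/I$, $V'=\C[\cx,\cy]/J$ and $L=\Hom_\C(V,V')$. Consider the equivariant complex of vector bundles
\[
L\longrightarrow t_1L\oplus t_2L\oplus V'\oplus\hbar V^\vee\longrightarrow\hbar L
\]
with maps
\[
\eta\mapsto([\cx,\eta],[\cy,\eta],\eta(1),0),\qquad (\eta_1,\eta_2,v',\varphi)\mapsto[\cy,\eta_1]-[\cx,\eta_2]+1\otimes\varphi .
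\]
The first map is injective on each fiber because $1$ generates $V$. The second is surjective. Indeed, a linear map $V'\to V$ that is orthogonal to its image under the trace pairing commutes with $\cx,\cy$ and kills $1$, so it is zero.

The middle cohomology is therefore a vector bundle, and $(0,0,1,0)$ is a $\bT$-invariant section of it. The section vanishes exactly when some module map $V\to V'$ sends $1$ to $1$, that is, when $I\subset J$. Over pairs of $\Z_l$-invariant ideals it takes values in the $\Z_l$-invariant subbundle $\mathcal E$, whose character at $(I_\lambda,I_\mu)$ is $E_{\lambda\mu}$.

Thus $E_{\lambda\mu}$ has nonnegative coefficients, and it contains the weight $1$ if $\mu\not\subset\lambda$. By \eqref{tangent}, $E_{\mu\mu}$ contains no power of $\hbar$. Part (a) follows from \eqref{GE}.

The locus $\{I\subset J\}\subset\qv(n)\times\qv(m)$ is proper over $\qv(n)$, since it is closed in a Grassmann bundle of quotients of $V$. The Koszul complex of the section is exact away from this locus. So we may tensor that complex with $\mathcal F\in K_\bT(\qv(m))$ and push forward to a class in $K_\bT(\qv(n))$. By base change and localization on $\qv(m)$, its restriction to $\lambda$ is
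\[
\sum_{\mu\in\parts_m}\frac{\ext(\ol E_{\lambda\mu})}{\ext(\ol E_{\mu\mu})}\,\mathcal F|_\mu=\sum_{\mu\in\parts_m}\ol c_{\lambda\mu}\,\mathcal F|_\mu .
\]
Applying the bar gives (b).
\end{proof}

\section{Quasimap counts}

We now recall the vertex functions and reduce the capped vertex to a sum over chains of partitions.

\subsection{Vertex and capping operator}

Let $\C^\times_q$ act on $\mathbb P^1$ with weight $q$ on the cotangent line at $0$. Then $\mathcal O(e)$, linearized trivially at $0$, has weight $q^e$ at $\infty$. A quasimap to $\qv(n)$ provides bundles $\mathscr V_i$ on its source curve. Their degrees $\dg_i$ are recorded by the monomial $z^{\dg}=\prod_i z_i^{\dg_i}$.

Following \cite[Section 4]{AD}, we use the polarization
\[
T^{1/2}=\hbar\,\tb_0^\vee+\hbar\sum_{i=0}^{l-1}\bigl(\Hom(\tb_{i+1},\tb_i)-\Hom(\tb_i,\tb_i)\bigr).
\]
All the $\tb_i$ have the same rank, so the induced virtual bundle $\mathscr T^{1/2}$ on the source has degree $-\dg_0$. The symmetrized virtual structure sheaf is\footnote{Exchanging $0$ and $\infty$ in the last factor would replace $z_0$ by $qz_0$ in \eqref{localization}.}
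\[
\widehat{\mathcal O}_{\mathrm{vir}}=\mathcal O_{\mathrm{vir}}\otimes\mathcal K_{\mathrm{vir}}^{1/2}\otimes\left(\frac{\det\mathscr T^{1/2}|_\infty}{\det\mathscr T^{1/2}|_0}\right)^{1/2}.
\]
Let $\mathcal K$ be the canonical bundle of $\qv(n)$. The series
\[
\mathcal K^{-1/2}\sum_{\dg}z^{\dg}\,\mathrm{ev}_{0,*}\bigl(\widehat{\mathcal O}_{\mathrm{vir}}\otimes\mathrm{ev}_\infty^*\tau_0\bigr)
\]
is the bare vertex $\ver$ when formed with quasimaps nonsingular at $0$. It is the capped vertex $\cver$ when formed with quasimaps relative to $0$. All statements about dependence on $q$ refer to the coefficient of a fixed monomial in $z$.

\begin{thm}[{\cite[Sections 7.1, 7.4 and 7.5]{Ok}}]\label{okounkov}
The capped vertex is a Laurent polynomial in $q$, and $\cver=\Psi\,\ver$. Here the capping operator $\Psi$ is rational in $q$, is finite at $q=0$, and tends to the identity as $q\to\infty$.
\end{thm}

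The first assertion comes from properness of the relative evaluation map, and the others from $\C^\times_q$-localization. In positive degree, $q$ enters $\Psi$ only through the factor $(1-q\psi)^{-1}$ for smoothing the node at $0$, where $\psi$ is the cotangent line of the bubble.

\subsection{Torus fixed quasimaps}

We use the standard localization formula for the bare vertex; see \cite[Section 7]{Ok} and \cite[Section 5.1.3]{Din}. The fixed quasimaps sending $0$ to $\lambda\in\parts_n$ are indexed by the reverse plane partitions $d\colon\lambda\to\Z_{\geq0}$. Equivalently, they are indexed by the chains of partitions
\[
\mu^0\subset\mu^1\subset\cdots,\qquad \mu^j=\{\square\in\lambda:d_\square\leq j\},
\]
with $\mu^j=\lambda$ for large $j$. The degree $\dg_i$ is the sum of $d_\square$ over the boxes of color $i$.

Put $B_d=\sum_{\square\in\lambda}\chi_\square q^{-d_\square}$. The tangent bundle of $\qv(n)$ induces a virtual bundle on $\mathbb P^1$ whose fiber at $0$ is $E_{\lambda\lambda}$ and whose fiber at $\infty$ is
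\[
T_d=[\hbar B_d+\ol B_d-MB_d\ol B_d]_0 .
\]
Let $\hat a$ take sums to products, with $\hat a(m)=(m^{1/2}-m^{-1/2})^{-1}$ for a monomial $m$. Then
\begin{equation}\label{localization}
\ver_\lambda=\sum_d z^{\dg}\,q^{-\dg_0/2}\;\hat a\!\left(\frac{T_d-E_{\lambda\lambda}}{1-q^{-1}}\right)\prod_{\square\in\lambda\text{ of color }0}\bigl(1+u\,q^{d_\square}\chi_\square^{-1}\bigr).
\end{equation}
The argument of $\hat a$ is the virtual tangent space at $d$ minus the tangent space at $\lambda$. The factor $q^{-\dg_0/2}$ comes from the polarization.

\subsection{Limit of the vertex function}

\begin{prop}\label{chains}
Put $v=-u$ and $w=-\hbar^{-1/2}z_0\cdots z_{l-1}$. For $\lambda\in\parts_n$,
\[
\cver_\lambda=\sum_{\mu^0\subset\mu^1\subset\cdots}\ext\bigl(v[\ol B_{\mu^0}]_0\bigr)\prod_{j\geq1}(\hbar vw^j)^{k_j}\,\ol c_{\mu^j\mu^{j-1}} .
\]
The sum is over chains of partitions with empty core that are eventually equal to $\lambda$, and $k_j=|\mu^j/\mu^{j-1}|/l$.
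\end{prop}

\begin{proof}
Fix a term $d$ of \eqref{localization}, with chain $(\mu^j)$. For $j\geq1$, let $S_j\in R$ be obtained from $T_d$ by keeping the terms whose exponent of $q$ is at most $-j$ and then setting $q=1$. Since $T_d=\hbar\ol T_d$,
\[
\frac{T_d-E_{\lambda\lambda}}{1-q^{-1}}=\sum_{j\geq1}\bigl(q^j\hbar\ol S_j-q^{1-j}S_j\bigr).
\]
Applying $\hat a$ gives
\begin{equation}\label{ahat}
\bigl(-(\hbar q)^{-1/2}\bigr)^{r}A,\qquad\text{where}\quad r=\sum_{j\geq1}\rk S_j,\quad A=\prod_{j\geq1}\frac{\ext(q^{1-j}S_j)}{\ext(\hbar^{-1}q^{-j}S_j)}.
\end{equation}

Negative powers of $q$ in $T_d$ come from boxes with $d_\square>0$ and from pairs of boxes with $d_\square>d_{\square'}$. Sorting them by the value of $d_\square$ and using \eqref{GE}, we get $S_1=\sum_{j\geq1}\hbar G_{\mu^j\mu^{j-1}}$. So the only factor of $A$ that does not involve $q$ is $\ext(S_1)=\prod_jc_{\mu^j\mu^{j-1}}$, which is finite by Lemma \ref{nested}(a). Therefore
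\begin{equation}\label{Alimits}
A=O(q^r)\ \text{ as }q\to0,\qquad A\to\prod_{j\geq1}c_{\mu^j\mu^{j-1}}\ \text{ as }q\to\infty .
\end{equation}

Next we compute $r$. A term of $T_d$ with $q$-exponent $-e<0$ is counted $e$ times in $r$. The number of $j\geq0$ with $\square\notin\mu^j$ is $d_\square$. The number with $\square\notin\mu^j$ and $\square'\in\mu^j$ is $\max(0,d_\square-d_{\square'})$. Hence $r=\sum_{j\geq0}\rk G_{\lambda\mu^j}$. If $\mu$ has $n_i=n_i(\mu)$ boxes of color $i$, then
\[
\rk G_{\lambda\mu}=n-n_0-\sum_{i}(n-n_i)(2n_i-n_{i-1}-n_{i+1})=n-n_0+\sum_i(n_i-n_{i+1})^2 .
\]
Thus
\[
r=\dg_0+2Q,\qquad Q=\frac12\sum_{j\geq0}\sum_{i=0}^{l-1}\bigl(n_i(\mu^j)-n_{i+1}(\mu^j)\bigr)^2\geq0,
\]
and $Q=0$ exactly when every $\mu^j$ has empty core. By \eqref{ahat}, the term of \eqref{localization} indexed by $d$ is
\begin{equation}\label{term}
z^{\dg}\,(-\hbar^{-1/2})^{r}\,q^{-Q}A\prod_{\square\in\lambda\text{ of color }0}\bigl(q^{-d_\square}-v\chi_\square^{-1}\bigr).
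\end{equation}
By \eqref{Alimits}, this is $O(q^{Q})$ as $q\to0$ and $O(q^{-Q})$ as $q\to\infty$. Theorem \ref{okounkov} now shows that $\cver_\lambda$ is independent of $q$ and equals $\lim_{q\to\infty}\ver_\lambda$.

Only the terms with $Q=0$ survive in the limit. For these, $r=\dg_i=\sum_jjk_j$ for all $i$, and \eqref{term} tends to
\begin{equation}\label{termlimit}
\ext\bigl(v[\ol B_{\mu^0}]_0\bigr)\prod_{j\geq1}\frac{(-vw^j)^{k_j}\,c_{\mu^j\mu^{j-1}}}{\det[B_{\mu^j}-B_{\mu^{j-1}}]_0}.
\end{equation}
Fix $j$, and write $Z=B_{\mu^j}-B_{\mu^{j-1}}$ and $B=B_{\mu^{j-1}}$. They have $k=k_j$ and $n'=|\mu^{j-1}|/l$ terms of each color, respectively. For any monomial $m$, the character $[mZ\ol B]_0$ therefore has rank $lkn'$ and determinant $m^{lkn'}(\det Z)^{n'}(\det B)^{-k}$. It follows that $[MZ\ol B]_0$ has rank $0$ and determinant $1$. The identity $\ext(f)=(-1)^{\rk f}\det(f)\ext(\ol f)$ and \eqref{GE} then give
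\[
c_{\mu^j\mu^{j-1}}=(-\hbar)^{k}\det[Z]_0\;\ol c_{\mu^j\mu^{j-1}} .
\]
Substituting this into \eqref{termlimit} proves the proposition.
\end{proof}

\section{A Pieri rule}

The goal of this section is Theorem \ref{pieri}. Throughout, we use the coordinates $t=t_1$ and $\hbar$ on $\bT$, and all limits in $t$ are taken with $\hbar$ fixed. The box $(a,b)$ has weight $t^{b-a}\hbar^{a-1}$. The operation $[\,\cdot\,]_0$ keeps the powers of $t$ divisible by $l$. The involution $\swap$ sends $t$ to $\hbar/t$, so it exchanges $t=0$ and $t=\infty$.

\subsection{Leading terms of wreath Macdonald polynomials}

For $\lambda\in\parts_n$, put
\[
\beta(\lambda)=\sum_{i=0}^{l-1}\sum_{(a,b)\in\lambda^{(i)}}\bigl(l(a-1)+i\bigr).
\]

\begin{defn}
A function $f$ on $\parts_n$ is \emph{bounded} if, for all $\lambda$, $t^{\beta(\lambda)}f(\lambda)$ is finite at $t=0$ and $t^{-\beta(\lambda')}f(\lambda)$ is finite at $t=\infty$. Its \emph{leading term} at $\lambda$ is the value of $t^{\beta(\lambda)}f(\lambda)$ at $t=0$.
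\end{defn}

\begin{lem}\label{rigidity}
Each $K_\rho$ is bounded, and its leading term at $\lambda$ is $\delta_{\lambda\rho}\hbar^{\gamma(\rho)}$ for some integer $\gamma(\rho)$. Two bounded integral functions with the same leading terms are equal.
\end{lem}

\begin{proof}
By Theorem \ref{procesi} we may set $\hbar=1$ in Definition \ref{defH}; this specialization is studied in \cite{MT}. The two triangularity conditions then say that $\Gamma_tH_\lambda$ is a multiple of $\vec s_\lambda$. By \eqref{gammainv},
\[
(\Gamma_t^{-1}\vec s_\lambda)[1]=\prod_{i=0}^{l-1}s_{\lambda^{(i)}}(t^i,t^{i+l},t^{i+2l},\ldots)=t^{\beta(\lambda)}(1+O(t)).
\]
So the normalization $H_\lambda[1]=1$ gives $t^{\beta(\lambda)}H_\lambda|_{\hbar=1}=\vec s_\lambda+O(t)$. The $K_\rho(\lambda)$ have nonnegative integer coefficients, so nothing cancels when $\hbar$ is set to $1$. Hence
\[
t^{\beta(\lambda)}H_\lambda=\hbar^{\gamma(\lambda)}\vec s_\lambda+O(t)
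\]
for some integer $\gamma(\lambda)$. By Proposition \ref{OS}, $t^{-\beta(\lambda')}H_\lambda$ then tends to a power of $\hbar$ times $\pneg\,\vec s_{\lambda'}$ as $t\to\infty$.

This proves the first claim. It also shows that the matrix $\bigl(t^{\beta(\lambda)}K_\rho(\lambda)\bigr)$ is invertible at $t=0$, and that $\bigl(t^{-\beta(\lambda')}K_\rho(\lambda)\bigr)$ is invertible at $t=\infty$.

Let $f$ be bounded and integral. By Theorem \ref{procesi}, $f=\sum_\rho a_\rho K_\rho$ with $a_\rho\in R$. Inverting the two matrices shows that $a_\rho$ is finite at $t=0$ and $t=\infty$, so it is independent of $t$. The leading term of $f$ at $\rho$ is therefore $a_\rho\hbar^{\gamma(\rho)}$, which determines $a_\rho$.
\end{proof}

\subsection{Leading terms of the coefficients}

Call $\nu/\kappa$ a \emph{broken ribbon} if $\kappa\subset\nu$ and $\nu/\kappa$ has at most one box on each diagonal. The tableau rule for skew Schur functions \cite[Section I.5]{Mac} shows that $s_{\nu/\kappa}[1-v]$ vanishes unless $\nu/\kappa$ is a broken ribbon. In that case
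\begin{equation}\label{ribbon}
s_{\nu/\kappa}[1-v]=(1-v)^{\mathsf r}(-v)^{\mathsf h},
\end{equation}
where $\mathsf r$ is the number of connected components of $\nu/\kappa$ and $\mathsf h$ is the number of pairs $(a-1,b),(a,b)$ contained in it. Put
\[
\phi(\nu)=\sum_{(a,b)\in\nu,\ a\leq b}(a-1)+l\sum_{(a,b)\in\nu,\ a>b}(a-1).
\]

\begin{lem}\label{leading}
Let $\lambda$ and $\mu$ have empty core, and let $v$ be either an indeterminate or $\hbar$.
\begin{enumerate}
\item[(a)] $t^{\beta(\lambda)-\beta(\mu)}\ext(vG_{\lambda\mu})$ is finite at $t=0$, and $t^{\beta(\mu')-\beta(\lambda')}\ext(vG_{\lambda\mu})$ is finite at $t=\infty$.
\item[(b)] Let $\mu=\hat\kappa$. The value at $t=0$ in (a) is $\hbar^{\phi(\nu)-\phi(\kappa)}s_{\nu/\kappa}[1-v]$ if $\lambda=\hat\nu$, and it is zero if $\lambda$ is not of this form.
\end{enumerate}
\end{lem}

\begin{proof}
Split $G_{\lambda\mu}=G^-+G^0+G^+$ by the sign of the exponent of $t$. As $t\to0$,
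\begin{equation}\label{asymptotic}
\ext(vG_{\lambda\mu})=(-v)^{\rk G^-}\det(G^-)\,\ext(vG^0)\,(1+O(t)),
\end{equation}
and $\ext(vG^0)$ is finite by Lemma \ref{nested}(a). For an integer $c$, write $c^-=\max(0,-c)$.

\medskip\noindent\emph{The power of $t$.} Suppose that $\mu^{(i)}$ has $m_{i,c}$ boxes on diagonal $c$ and that $\lambda^{(i)}$ has $m_{i,c}+k_{i,c}$. By \eqref{diagonals},
\[
G_{\lambda\mu}|_{\hbar=1}=\sum_{i,c}k_{i,c}\,t^{lc}+(t^l-2+t^{-l})\sum_{i,c,d}k_{i,c}\,m_{i,d}\,t^{l(c-d)} .
\]
The exponent of $t$ in $\det G^-$ is obtained from this by the linear map $t^j\mapsto-j^-$. Since $(e+1)^--2e^-+(e-1)^-=\delta_{e,0}$, it equals $-l\sum_{i,c}k_{i,c}(c^-+m_{i,c})$.

The successive boxes on diagonal $c$ have $a-1=c^-,c^-+1,\ldots$, so
\[
\beta(\lambda)-\beta(\mu)=\sum_{i,c}\left(l\,k_{i,c}(c^-+m_{i,c})+l\binom{k_{i,c}}2+i\,k_{i,c}\right).
\]
The exponent of $t$ in $t^{\beta(\lambda)-\beta(\mu)}\det G^-$ is therefore
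\begin{equation}\label{order}
\sum_{i,c}k_{i,c}\left(\frac{l(k_{i,c}-1)}2+i\right).
\end{equation}
Because $0\leq i<l$, every summand is nonnegative, whatever the sign of $k_{i,c}$. This proves the first half of (a). The second half follows from $\swap\,G_{\lambda\mu}=G_{\lambda'\mu'}$.

The sum \eqref{order} vanishes exactly when $k_{i,c}=0$ for $i\neq0$ and $k_{0,c}\in\{0,1\}$. For $\mu=\hat\kappa$, this says that $\lambda=\hat\nu$ and that $\nu/\kappa$ is a broken ribbon. It remains to prove (b) in this case.

\medskip\noindent\emph{The coefficient.} Write $m_c=m_{0,c}$. By \eqref{diagonals}, $\mu$ has $m_{\lfloor j/l\rfloor}$ boxes on diagonal $j$. So the first box outside $\mu$ on that diagonal has weight $t^j\hbar^{g_j}$, where $g_j=j^-+m_{\lfloor j/l\rfloor}$. Put
\[
\sigma_j=g_j-g_{j+1}\in\{0,1\},\qquad \epsilon_j=\sigma_{j-1}-\sigma_j .
\]
Both $g_j$ and $\sigma_j$ vanish for large $j$. The number $\epsilon_j$ is $1$ if $\mu$ has an addable box on diagonal $j$, is $-1$ if it has a removable box there, and is $0$ otherwise. Since $D_\mu$ is the sum of the addable weights minus $\hbar$ times the sum of the removable weights, $D_\mu=\sum_j\epsilon_jt^j\hbar^{g_j}$.

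Fix a box $(a,b)\in\nu/\kappa$ and let $c=b-a$, so that $a-1=c^-+m_c$. By \eqref{diagonals}, it accounts for one box of $\lambda/\mu$ on each diagonal from $lc$ to $J=lc+l-1$. These boxes contribute to $G_{\lambda\mu}$ the sum
\begin{equation}\label{block}
\sum_{d\in\Z}\sum_{s=0}^{l-1}\epsilon_{ld+s}\;t^{l(c-d)}\,\hbar^{\,g_{lc+s}-g_{ld+s}} .
\end{equation}
The number $\sigma_J=(c^-+m_c)-((c+1)^-+m_{c+1})$ compares the first boxes outside $\kappa$ on diagonals $c$ and $c+1$. It equals $1$ exactly when $(a-1,b)\in\nu/\kappa$. Likewise, $\sigma_{lc-1}=0$ exactly when $(a,b-1)\in\nu/\kappa$.

The terms of \eqref{block} with $d=c$ add up to $\sigma_{lc-1}-\sigma_J$. Summed over $\nu/\kappa$, this is the number of boxes minus the number of adjacent pairs. So $G^0=\mathsf r$. The terms with $d>c$ have rank $\sum_{j>J}\epsilon_j=\sigma_J$, so $\rk G^-=\mathsf h$.

The exponent of $\hbar$ in the determinant of the terms with $d>c$ is
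\begin{equation}\label{hexp}
\sum_{j>J}\epsilon_j(g_J-g_j)+\sum_{s=0}^{l-1}(g_{lc+s}-g_J)\sum_{d>c}\epsilon_{ld+s}.
\end{equation}
Writing $g_J-g_j=\sigma_J+\cdots+\sigma_{j-1}$ turns the first sum into
\[
\sum_{i\geq J}\sigma_i\sum_{j>i}\epsilon_j=\sum_{i\geq J}\sigma_i^2=\sum_{i\geq J}\sigma_i=g_J .
\]
If $c\geq0$ or $l=1$, the second sum vanishes and \eqref{hexp} equals $g_J=a-1$.

Suppose that $c<0$ and $l\geq2$. Then $g_{lc+s}-g_J=l-1-s$, and $\epsilon_{ld+s}=0$ for $0<s<l-1$. So only $s=0$ contributes. Since $\epsilon_{ld}=\delta_{d,0}+m_{d-1}-m_d$, the expression \eqref{hexp} equals
\[
g_J+(l-1)(1+m_c)=l(m_c-c)=l(a-1).
\]
The exponent of $\hbar$ in $\det G^-$ is thus $\phi(\nu)-\phi(\kappa)$. Comparing \eqref{asymptotic} with \eqref{ribbon} gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{pieri}}

For a partition $\nu$, put $\widetilde K_\nu=\hbar^{\phi(\nu)-\gamma(\hat\nu)}K_{\hat\nu}$. By Lemma \ref{rigidity}, this function is bounded, with leading term $\hbar^{\phi(\nu)}$ at $\hat\nu$ and $0$ elsewhere. We claim that for $\kappa\vdash m$ and $\lambda\in\parts_n$,
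\begin{align}
\ext\bigl(v[B_\lambda]_0\bigr)&=\sum_{\nu\vdash n}s_\nu[1-v]\,\widetilde K_\nu(\lambda),\label{claim1}\\
\sum_{\mu\in\parts_m}c_{\lambda\mu}\widetilde K_\kappa(\mu)&=\sum_{\nu\vdash n}s_{\nu/\kappa}[1-\hbar]\,\widetilde K_\nu(\lambda).\label{claim2}
\end{align}
View both sides as functions of $\lambda$, treating each power of $v$ separately. The right sides are bounded and integral.

The left side of \eqref{claim1} is integral because it records the exterior powers of $\tb_0^\vee$. The left side of \eqref{claim2} is integral by Lemma \ref{nested}(b). Now apply Lemma \ref{leading}, with $\mu=\emptyset$ for \eqref{claim1} and with $v=\hbar$ for \eqref{claim2}. It shows that each left side is bounded and has the same leading terms as the corresponding right side. The claim follows from Lemma \ref{rigidity}.

Put $\widetilde H_\lambda[Y]=\sum_{\nu\vdash n}\widetilde K_\nu(\lambda)s_\nu[Y]$. Then \eqref{claim1} is \eqref{evalformula} for $\widetilde H$. Multiply \eqref{claim2} by $x^{n-m}s_\kappa[Y]$ and sum over all $\kappa$. In view of Lemma \ref{nested}(a), the result is \eqref{pieriformula} for $\widetilde H$. Since $H_\lambda[Y]=\sum_\nu K_{\hat\nu}(\lambda)s_\nu[Y]$, it remains to show that $\phi(\nu)=\gamma(\hat\nu)$.

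For this it is enough to look at the partitions $(nl)$. Let $\xi=t_1^l$ and $(y)_k=(1-y)(1-y\xi)\cdots(1-y\xi^{k-1})$. The partition $(nl)$ is maximal in the dominance order, so Definition \ref{defH} and \eqref{gammainv} give
\begin{equation}\label{onerow}
H_{(nl)}[Y]=(\xi)_n\,h_n\!\left[\frac Y{1-\xi}\right]=(\xi)_n\sum_{\nu\vdash n}s_\nu(1,\xi,\xi^2,\ldots)\,s_\nu[Y].
\end{equation}
We have $D_{(ml)}=\xi^m+t_2(1-\xi^m)$. With $k=n-m\geq0$, this gives
\[
\hbar G_{(nl),(ml)}=(\hbar+\xi^{m+1}-\xi)(1+\xi+\cdots+\xi^{k-1}).
\]
By the $q$-binomial theorem,
\[
c_{(nl),(ml)}=\frac{(\xi)_n}{(\xi)_m}\,\frac{(\hbar)_k}{(\xi)_k}=\frac{(\xi)_n}{(\xi)_m}\,h_k\!\left[\frac{1-\hbar}{1-\xi}\right].
\]
So for $\lambda=(nl)$, formula \eqref{pieriformula} is the addition formula for $h_n$, and it holds for $H$ as well as for $\widetilde H$.

Both $H_{(nl)}[0]$ and $\widetilde H_{(nl)}[0]$ equal $\delta_{n,0}$. Repeated use of \eqref{pieriformula} shows that $H_{(nl)}[Y]$ and $\widetilde H_{(nl)}[Y]$ agree at $Y=(1-\hbar)(x_1+\cdots+x_N)$ for every $N$. They are therefore equal. Every Schur coefficient in \eqref{onerow} is nonzero, so $\hbar^{\phi(\nu)-\gamma(\hat\nu)}=1$ for all $\nu$. \qed

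\section{Derivation of the main formula}

It remains to combine Proposition \ref{chains} with Theorem \ref{pieri}. We first obtain the formula at a single fixed point.\footnote{Compare \cite[Theorem 1.2]{AD}, where the bar is not displayed. It is needed because $\tb_0|_\lambda=[\ol B_\lambda]_0$.}

\begin{thm}\label{evaluation}
For $\lambda$ with empty $l$-core, $\cver_\lambda=\ol H_\lambda[Y]$, where
\[
p_k[Y]=1-\frac{(-\hbar^{1/2}u)^k-(\hbar uz_0\cdots z_{l-1})^k}{(\hbar^{1/2})^k-(-z_0\cdots z_{l-1})^k}.
\]
\end{thm}

\begin{proof}
Apply the bar to Theorem \ref{pieri} and then set $x=\hbar vw^j$. We get $\ol H_\lambda[1-v]=\ext(v[\ol B_\lambda]_0)$ and, for any alphabet $X$,
\[
\ol H_\lambda[X+(\hbar-1)vw^j]=\sum_{\mu}(\hbar vw^j)^{|\lambda/\mu|/l}\,\ol c_{\lambda\mu}\,\ol H_\mu[X].
\]
Use this for $j=N,N-1,\ldots,1$. It shows that the chains with $\mu^N=\lambda$ contribute
\[
\ol H_\lambda\bigl[1-v+(\hbar-1)v(w+w^2+\cdots+w^N)\bigr]
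\]
to the sum in Proposition \ref{chains}. All other chains contribute $O(w^{N+1})$. Letting $N\to\infty$ gives $\cver_\lambda=\ol H_\lambda[Y]$ with
\[
p_k[Y]=1-v^k+\frac{(\hbar^k-1)v^kw^k}{1-w^k}=1-v^k\,\frac{1-\hbar^kw^k}{1-w^k}.
\]
Now substitute $v=-u$ and $w=-\hbar^{-1/2}z_0\cdots z_{l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Insert the alphabet $Y$ of Theorem \ref{evaluation} into Corollary \ref{cauchy}.
\end{proof}

\begin{ex}
For $n=2$, formula \eqref{evalformula} forces $H_\lambda[Y]=h_2[Y]+\det[B_\lambda]_0\,e_2[Y]$. With $W=(1-\hbar w)/(1-w)$, Theorem \ref{evaluation} becomes
\[
\cver=1+u\,W\,\tb_0+u^2\bigl(e_2[W]+h_2[W]\,\ext^2\tb_0\bigr).
\]
For $l=2$ this is the class displayed in \cite[Section 1.5]{AD}.
\end{ex}

\end{document}
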